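\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem*{ass}{Assumptions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BT}{\mathbb T}
\newcommand{\p}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\FB}{\mathfrak B}
\newcommand{\FM}{\mathfrak M}
\newcommand{\FV}{\mathfrak V}
\newcommand{\FW}{\mathfrak W}
\newcommand{\FX}{\mathfrak X}
\newcommand{\bv}{\mathbf v}
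\newcommand{\bu}{\mathbf u}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Quasimap wall-crossing by degeneration]{Quasimap wall-crossing for moduli spaces of sheaves by degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nesterov's wall-crossing formula, which compares the Gromov--Witten theory of a moduli space of sheaves on a surface $S$ with the Donaldson--Thomas theory of $S\times C$. We degenerate the space of quasimaps on one side of a wall to a union of pieces, one for each term of the formula. Entangled tails are not needed. We also give short proofs of the positivity, boundedness and properness statements on which the formula rests, for both the standard and the perverse heart.
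\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
In \cite{Nes}, Nesterov extended the quasimap theory of Ciocan-Fontanine, Kim and Maulik \cite{CKM} to a moduli space $M$ of stable sheaves on a surface $S$. A quasimap from a curve $C$ is a family of sheaves on $S$, parametrised by $C$, with finitely many unstable members. It is therefore a sheaf on $S\times C$, and quasimap invariants are Donaldson--Thomas invariants. The main theorem of \cite{Nes} expresses them through the Gromov--Witten invariants of $M$. Its proof has two parts: the construction of proper moduli spaces with virtual classes, and Zhou's localisation on a master space of curves with entangled tails \cite{Zho}.

We give a simpler proof of both parts. The main point is that a wall can be crossed by a degeneration over the affine line, with local equations
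\begin{equation}\label{eq:main}
q_1u_1=\dots=q_ku_k=t.
\end{equation}
Here $q_1,\dots,q_k$ smooth the nodes of the rational tails which change stability at the wall. For $t\ne0$ there are no such tails. At $t=0$ the equations decouple, the tails become independent of each other, and the wall-crossing formula appears in its final form.

\subsection{Results}
Let $S$ be a smooth complex projective surface with a very ample line bundle $\CO_S(1)$. Fix $\bv\in K_{\mathrm{num}}(S)$ and $\bu\in K_0(S)$. Our hypotheses are those of \cite{Nes}.

\begin{ass}
We have $h^1(S)=0$, $r:=\rk(\bv)>0$ and $\chi(\bv\cdot\bu)=1$, and every Gieseker semistable sheaf of class $\bv$ is stable.
\end{ass}

Let $\FX$ be the rigidified stack of all sheaves of class $\bv$, and $M\subset\FX$ its stable locus. Let $Q^\epsilon_{g,N}(M,\beta)$ be the stack of $\epsilon$-stable quasimaps of genus $g$ and class $\beta$ with $N$ markings. Stability, and the degree $\deg\beta'$ of a summand $\beta'$ of $\beta$, are defined by a determinant line bundle chosen for $\beta$; see Section \ref{sec:qm}.

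\begin{thml}\label{A}
The stack $Q^\epsilon_{g,N}(M,\beta)$ is a proper Deligne--Mumford stack. It is a moduli space of sheaves $F$ on threefolds $S\times C$, and it has an obstruction theory, relative to the stack of curves, given by the Donaldson--Thomas complex $R\mathrm{Hom}(F,F)_0[1]$. This obstruction theory is perfect if the virtual tangent complex of $M$ is a vector bundle in degree $0$.
\end{thml}

The last hypothesis is in force whenever invariants are mentioned. For a list of insertions $\alpha=(\gamma_1\psi_1^{k_1},\dots,\gamma_N\psi_N^{k_N})$ with $\gamma_i\in H^*(M)$, put
\[
\langle\alpha\rangle^\epsilon_{g,\beta}=\int_{[Q^\epsilon_{g,N}(M,\beta)]^\vir}\prod_{i=1}^N\ev_i^*(\gamma_i)\psi_i^{k_i}.
\]
Let $V_\beta$ be the space of quasimaps of class $\beta$ from the fixed marked curve $(\p^1,\infty)$. Let $\BC^*$ act on $\p^1$ with tangent weight $z$ at $0$, and let $\ev$ be the evaluation at $\infty$. The $I$-function and its truncation are
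\[
I_\beta(z)=\ev_*\frac{[V_\beta^{\BC^*}]^\vir}{e_{\BC^*}(N^\vir)},\qquad
\mu_\beta(z)=[zI_\beta(z)]_{z^{\ge0}}\in H^*(M)[z].
\]

\begin{thml}\label{B}
Let $e\geq1$ be an integer with $2g-2+N+\deg(\beta)/e>0$, and let $\epsilon_-<1/e<\epsilon_+$ be close to $1/e$. Then
\[
\langle\alpha\rangle^{\epsilon_-}_{g,\beta}=\sum_{k\ge0}\frac1{k!}\sum_{\substack{\beta_0+\dots+\beta_k=\beta\\ \deg\beta_1=\dots=\deg\beta_k=e}}
\big\langle\alpha,\mu_{\beta_1}(-\psi_{N+1}),\dots,\mu_{\beta_k}(-\psi_{N+k})\big\rangle^{\epsilon_+}_{g,\beta_0}.
\]
\end{thml}

Crossing all walls gives the main theorem. It compares stable quasimaps ($\epsilon=0^+$) with stable maps ($\epsilon=\infty$).

\begin{thml}\label{C}
If $2g-2+N\ge0$,\footnote{For $(g,N)=(0,0)$ and $(0,1)$ there are no $0^+$-stable quasimaps. The introduction of \cite{Nes} names only the second exception, but the generating series in \cite[\S7]{Nes} discard both. The first is necessary: for $M=S^{[1]}$ and the class of a $(-1)$-curve, which is indecomposable, the formula would read $0=1$.} then
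\[
\langle\alpha\rangle^{0^+}_{g,\beta}=\sum_{k\ge0}\frac1{k!}\sum_{\substack{\beta_0+\dots+\beta_k=\beta\\ \beta_1,\dots,\beta_k\ne0}}
\big\langle\alpha,\mu_{\beta_1}(-\psi_{N+1}),\dots,\mu_{\beta_k}(-\psi_{N+k})\big\rangle^{\infty}_{g,\beta_0}.
\]
\end{thml}

As in \cite{Nes}, all three theorems also hold for the Hilbert scheme $S^{[n]}$ inside the stack of objects of the perverse heart (Section \ref{sec:hilb}). We do not revisit the evaluation of $I$-functions for del Pezzo surfaces.

\subsection{Methods}
Zhou's proof blows up the stack of curves repeatedly, in order to decide which tails a single $\BC^*$ should rescale. Localisation then gives the residue of a product, and an analysis of the boundary divisors converts it into a product of residues. The degeneration \eqref{eq:main} needs none of these steps. Its properness comes down to choosing one disc for each tail. Localisation is used only for a single tail, where there are two fixed loci.

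On the side of sheaves, Langton's algorithm and the regularity estimates of \cite{Nes} are replaced by two observations. First, one filtration compares a quasimap with the underlying map to $M$, and it gives both positivity and boundedness. Second, a flat family over a punctured surface is extended by its direct image. Properness is then reduced to that of Hassett's spaces of weighted pointed curves.

No result of \cite{Nes}, \cite{Zho} or \cite{CKM} is used. We rely on general facts about moduli of sheaves, mapping stacks, nodal curves and virtual classes, which are stated where they are needed.

\subsection{Relation to other work}
The theorems, the definitions and the obstruction theory are Nesterov's. For GIT quotients, the formula was conjectured by Ciocan-Fontanine and Kim \cite{CK} and proved in general by Zhou \cite{Zho}. We follow Zhou in working over a stack of weighted curves. Our Proposition \ref{tail} is essentially his computation in genus zero with one marking.

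Two earlier degenerations are close to ours. Adapting an idea of Bertram, \cite{CK} treats complete intersections in projective space by MacPherson's graph construction, which depends on the ambient space. Woodward \cite{Woo} proves an adiabatic limit theorem for gauged maps from a fixed curve, using scaled curves. The equations \eqref{eq:main} are a version of his balanced gluing parameters, for a single wall and a varying curve, and we borrow the word ``scaled'' from him. More recently, Stephens \cite{Ste} has approached the $K$-theoretic wall-crossing for projective space through $\Theta$-stratifications.

The comparison of two lattices in Section \ref{sec:qm} is in the spirit of \cite{Lan} and of the positivity lemma of \cite{BM}. The plan of combining stable reduction for maps with a Hartogs property comes from \cite{CKM}. Lemma \ref{pairs} is a variant of a lemma of Toda \cite{Tod}.

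\subsection{Notation and conventions}
We work over $\BC$, with rational coefficients. Points and fibres are geometric. We write $\omega_{\log}$ for the dualising sheaf of a nodal curve twisted by its markings. Valuative criteria are tested on a complete discrete valuation ring $R$ with residue field $\BC$, fraction field $K$ and absolute value $|\cdot|$. We replace $K$ by finite extensions without comment.

\section{Stack of coherent sheaves}

\subsection{Rigidification}\label{sec:rig}
For a flat family $F$ of sheaves of class $\bv$ over a scheme $B$, and for $w\in K_0(S)$, put $\lambda_F(w)=\det Rp_{B*}(F\otimes w)$. Twisting $F$ by a line bundle $P$ from $B$ multiplies $\lambda_F(w)$ by $P^{\chi(\bv\cdot w)}$. Since $\chi(\bv\cdot\bu)=1$, the rigidified stack $\FX$ is the stack of families $F$ with a trivialisation of $\lambda_F(\bu)$. An arbitrary family $F$ defines a map to $\FX$ through $F\otimes\lambda_F(\bu)^{-1}$.

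In particular, for a family of curves $\CC\to B$, a map $\CC\to\FX$ is a sheaf on $S\times\CC$, flat over $\CC$, with such a trivialisation. By the fibrewise criterion, flatness over $\CC$ means that the sheaf is flat over $B$ and that its fibres are flat over the curves $\CC_b$. This is the sheaf-theoretic description in Theorem \ref{A}.

The stack $\FX$ is algebraic and locally of finite type, with affine diagonal \cite[Tags 08KA, 0DLX]{Stacks}. The open substack $M$ is a projective scheme. It follows that a map from a reduced scheme to $\FX$ which sends a dense open set to $M$ has no non-trivial automorphisms. Such maps can therefore be glued whenever they are isomorphic on overlaps.

\subsection{Determinant line bundles}
Let $h\in K_0(S)$ be the class of the structure sheaf of a hyperplane section. For $i=0,1$ put
\[
w_i=-rh^i+\chi(\bv\cdot h^i)[\CO_{\mathrm{pt}}],\qquad \CL_i=\lambda(w_i),\qquad \CL=\CL_0\otimes\CL_1^m .
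\]
As $\chi(\bv\cdot w_i)=0$, these line bundles do not change when a family is twisted. By \cite[Theorem 8.1.11, Remark 8.1.12]{HL}, $\CL$ is ample on $M$ for all $m\gg0$. Hence $\CL_1$ is nef on $M$.

For a sheaf $E$ on $S$, put $\delta_i(E)=\chi(w_i\cdot E)$ and $\delta=\delta_0+m\delta_1$. By Riemann--Roch,
\[
\delta_0(E)=\rk(E)\chi(\bv)-r\chi(E),\qquad \delta_1(E)=\rk(E)\deg(\bv)-r\deg(E).
\]
Stability of $G\in M$ says that for $0\ne E\subsetneq G$, either $\delta_1(E)>0$, or $\delta_1(E)=0$ and $\delta_0(E)>0$.

\begin{lemma}\label{uniform}
For each $a\ge0$ there is $m_0$ with the following property for all $m\ge m_0$. The bundle $\CL$ is ample on $M$, and $\delta(E)\ge1$ whenever $G\in M$, $0\ne E\subsetneq G$ and $\delta_1(E)\le a$.
\end{lemma}

\begin{proof}
By specialisation we may assume that $E\subset G$ is defined over $\BC$. If $\delta_1(E)=0$, there is nothing to prove. Otherwise $\delta_1(E)\ge1$, and it suffices to bound $\chi(E)$ from above.

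The rank and degree of $E$ take finitely many values. If $\chi(E)>0$, choose $E'\subset E$ of finite colength $\chi(E)$, so that $\chi(E')=0$. The sheaves $E'$ are torsion free, they have finitely many Hilbert polynomials, and their subsheaves have slope at most $\mu(\bv)$. Such a family is bounded \cite[Theorem 3.3.7]{HL}. Therefore
\[
\chi(E)=h^0(E/E')\le h^0(E)+h^1(E')\le h^0(G)+h^1(E')
\]
is bounded.
\end{proof}

\section{Quasimaps}\label{sec:qm}

\subsection{Preliminaries}
A \emph{quasimap} is a map $f\colon C\to\FX$ from a connected marked nodal curve, such that $f^{-1}(\FX\setminus M)$ is a finite set of smooth unmarked points. These are the \emph{base points}. (In \cite{Nes} such quasimaps are called prestable.) The \emph{class} $\beta$ of $f$ records the degrees of the determinant line bundles, and $\deg\beta=\deg f^*\CL$.

Since $M$ is projective, $f$ agrees away from the base points with a morphism $f_\reg\colon C\to M$. This gives a rational section $\sigma$ of $f^*\CL\otimes f_\reg^*\CL^{-1}$. The \emph{length} $\ell(p)$ is the order of $\sigma$ at $p$. Equivalently, it is the drop in degree when the base point $p$ is removed. For each component $\Gamma\subset C$,
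\begin{equation}\label{eq:deg}
\deg f^*\CL|_\Gamma=\deg f_\reg^*\CL|_\Gamma+\sum_{p\in\Gamma}\ell(p).
\end{equation}

Fix $a\geq0$ and $m\ge m_0$ as in Lemma \ref{uniform}. For the theorems we take $a=\beta(\CL_1)$.

\subsection{Positivity and boundedness}

\begin{prop}\label{positive}
\begin{enumerate}
\item[(i)] Every quasimap has non-negative $\CL_1$-degree on each component.
\item[(ii)] If $\deg f^*\CL_1\le a$, then every base point of $f$ has positive length.
\item[(iii)] The quasimaps with domain in a bounded family, $\deg f^*\CL_1\le a$ and $\deg f^*\CL\le d$ form a bounded family.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ and $G$ be the sheaves on $S\times C$ given by $f$ and $f_\reg$. They are identified away from the base points. Let $p$ be a base point with local parameter $x$, and work over $\CO_{C,p}$. Neither sheaf has $x$-torsion. After twisting $F$ by a multiple of $p$, we may assume that $G\subset F$ and $G\not\subset xF$. Put
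\[
F^j=F\cap x^{-j}G,\qquad E_j=F^j/F^{j-1}\subset x^{-j}G/x^{-j+1}G\cong G_p\quad(j\ge1).
\]
Multiplication by $x$ shows that $E_1\supset E_2\supset\cdots$, and $E_1\ne G_p$ because $x^{-1}G\not\subset F$. Let $n_p$ be the number of non-zero $E_j$. Then $n_p\geq1$, as $F\neq G$, and
\begin{equation}\label{eq:sandwich}
G\subset F\subset x^{-n_p}G,\qquad \ell(p)=\sum_{j=1}^{n_p}\delta(E_j).
\end{equation}
The last equality is additivity of the determinant. In the same way,
\[
\deg f^*\CL_1|_\Gamma=\deg f_\reg^*\CL_1|_\Gamma+\sum_{p\in\Gamma}\sum_j\delta_1(E_j).
\]
All terms on the right are non-negative, which proves (i). If $\deg f^*\CL_1\le a$, then each $\delta_1(E_j)$ is at most $a$. Lemma \ref{uniform} gives $\delta(E_j)\geq1$, so $\ell(p)\ge n_p\geq 1$. This proves (ii).

In the situation of (iii), $f_\reg$ has degree at most $d$ by \eqref{eq:deg}. Hence the pairs $(C,G)$ form a bounded family. There are at most $d$ sheaves $E_j$ in total. Each has $1\le\rk\le r$, $0\le\delta_1\le a$ and $1\le\delta\le d$, so they have finitely many Hilbert polynomials. By \eqref{eq:sandwich}, a twist of $F$ is the kernel of a quotient of $G$, and this quotient has the Hilbert polynomial of $\bigoplus_p\bigoplus_{j\le n_p}G_p/E_j$. These quotients are parametrised by a relative Quot scheme of finite type. The open subset where the kernel is flat over the curve carries the required family.
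\end{proof}

From now on all quasimaps have $\CL_1$-degree at most $a$. By (i), this includes all quasimaps whose class is a summand of $\beta$. By (ii) and \eqref{eq:deg}, the degree on each component is non-negative, and it is zero only if $f$ is a constant map to $M$ there.

\subsection{Stable quasimaps}

\begin{defn}
Let $\epsilon>0$. A quasimap is \emph{$\epsilon$-stable} if $\omega_{\log}\otimes f^*\CL^\epsilon$ has positive degree on each component and $\epsilon\ell(p)\le1$ for all $p$. The symbols $0^+$ and $\infty$ stand for very small and very large $\epsilon$.
\end{defn}

For a fixed class, the condition changes only at finitely many rational values of $\epsilon$. We may therefore take $\epsilon$ to be rational.

\section{Algebraicity and properness}\label{sec:proper}

\subsection{Hartogs' property}

\begin{lemma}\label{hartogs}
Let $U$ be the spectrum of an excellent regular local $\BC$-algebra of dimension two, with closed point $p$. A map $U\setminus p\to\FX$ which sends the generic point to $M$ extends uniquely to $U$.
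\end{lemma}

\begin{proof}
Let $F$ be the corresponding sheaf, and let $j\colon S\times(U\setminus p)\to S\times U$ be the inclusion. Since $F$ is flat with torsion-free generic fibre, it is torsion free. Hence $j_*F$ is contained in the reflexive hull of any coherent extension of $F$, and so it is coherent.

A coherent extension $\bar F$ equals $j_*F$ if and only if it has depth at least two along $S\times p$. By the Koszul complex on a regular system of parameters of $U$, this is equivalent to $\Tor_i^{\CO_U}(\bar F,k(p))=0$ for $i=1,2$. By the local criterion, that is equivalent to flatness. Thus $j_*F$ is the unique flat extension. The trivialisation of the line bundle $\lambda(\bu)$ extends uniquely as well.
\end{proof}

\subsection{Models}
Let $f_K\colon C_K\to\FX$ be a quasimap over $K$. We may assume that its base points and the components and nodes of $C_K$ are defined over $K$. A \emph{model} is a family $\CC$ of marked nodal curves over $R$ with generic fibre $C_K$.

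A model $\widetilde\CC$ \emph{resolves} $f_K$ if $(f_K)_\reg$ extends to a morphism $\tilde f\colon\widetilde\CC\to M$, and the base points extend to disjoint sections which avoid the nodes and markings. Any finite set of models is dominated by a resolving one. To see this, mark the base points and apply stable reduction for maps to the product of $M$ with the given models. A domination $c\colon\widetilde\CC\to\CC$ contracts trees of rational curves, and $c_*\CO=\CO$.

We give each component of the special fibre $\widetilde\CC_0$ a \emph{mass}, equal to its degree under $\tilde f$. We give the section through a base point $b$ the mass $\ell(b)>0$. For $p\in\CC_0$, let $w(p)$ be the total mass of the components contracted to $p$ and of the sections whose images pass through $p$. This does not depend on $\widetilde\CC$.

\begin{lemma}\label{models}
The quasimap $f_K$ extends to a family of quasimaps on $\CC$ if and only if $w$ vanishes at the nodes and markings of $\CC_0$. The extension is unique, and $\ell(p)=w(p)$ for all $p\in\CC_0$.
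\end{lemma}

\begin{proof}
Let $\Sigma\subset\CC_0$ be the finite set where $w>0$. Over its complement, $\tilde f$ is constant on the fibres of $c$, so it descends. Away from the base-point sections it agrees with $f_K$, and the two glue to a map $\CC\setminus\Sigma\to\FX$. If $\Sigma$ consists of smooth unmarked points, Lemma \ref{hartogs} extends this map to a family of quasimaps.

Conversely, let $f$ be an extension. Then $f\circ c=\tilde f$ over $f^{-1}(M)$, so $w=0$ there. Hence $\Sigma$ consists of base points of $f|_{\CC_0}$, which are smooth and unmarked. Away from the base points of $f|_{\CC_0}$, the map $f$ agrees with the extension just constructed. By Lemma \ref{hartogs}, they agree everywhere.

It remains to compute $\ell(p)$ for $p\in\Sigma$. The identification of $f\circ c$ with $\tilde f$ gives a rational section of $c^*f^*\CL\otimes\tilde f^*\CL^{-1}$. Let $D$ be the part of its divisor supported on $c^{-1}(p)$ and on the base-point sections meeting $c^{-1}(p)$. This is a Cartier divisor. Its degree on the generic fibre is the total mass of those sections. On the special fibre, it has degree $\ell(p)$ on the strict transform of the component through $p$. On each component of $c^{-1}(p)$ its degree is minus the mass, and on the other components it is zero. The two total degrees agree, so $\ell(p)=w(p)$.
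\end{proof}

\begin{cor}\label{usc}
In a family of quasimaps over a scheme of finite type, $\ell$ is upper semicontinuous on the total space of the family of curves.
\end{cor}

\begin{proof}
By Lemma \ref{models}, $\ell$ does not decrease under specialisation. It remains to show that $\ell$ is constructible. Let $Y$ be an integral closed subscheme of the base locus. After base change to $Y$, we have a tautological section. Near its generic point, $f_\reg$ is a morphism, and $\sigma$ is a unit times a power of the equation of the section. Hence $\ell$ is constant on a dense open subset of $Y$, and Noetherian induction applies.
\end{proof}

\subsection{Properness}

\begin{thm}\label{proper}
The stack $Q^\epsilon_{g,N}(M,\beta)$ is a proper Deligne--Mumford stack.
\end{thm}

\begin{proof}
Maps from a proper flat family to a locally finitely presented algebraic stack with affine diagonal form a quasi-separated algebraic stack, locally of finite presentation \cite[Theorem 1.2]{HR}. Being a quasimap is an open condition, and so is $\epsilon$-stability, by Corollary \ref{usc}.

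On each component, the degree of $\omega_{\log}\otimes f^*\CL^\epsilon$ is a positive rational number with bounded denominator. The total degree is fixed, so the number of components is bounded. By Proposition \ref{positive}(iii), the stack is of finite type.

Let $f$ be $\epsilon$-stable, and mark its base points. On a component contracted by $f_\reg$, the number of base points is at least $\epsilon\deg f^*\CL$. Hence $f_\reg$ becomes a stable map. So $f$ has finitely many automorphisms, and the stack is Deligne--Mumford.

For the valuative criterion we use \cite[Theorems 2.1, 4.1]{Has}. A nodal curve with smooth points $s_i$ of rational weights $a_i\in(0,1]$ is \emph{Hassett stable} if the total weight at each point is at most $1$ and $\omega(\sum a_is_i)$ is ample. Such a curve over $K$ has a unique Hassett stable model. That model is dominated by every model in which the $s_i$ extend to disjoint sections of the smooth locus.

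Let $f_K$ be $\epsilon$-stable, and let $\widetilde\CC$ resolve it. Choose $\nu\ge\epsilon$ such that $\CL^\nu$ is very ample on $M$, and a general divisor $H\in|\CL^\nu|$. By Bertini's theorem, $\tilde f^{-1}(H)$ is a disjoint union of sections which avoid the nodes, the markings and the base-point sections. Give these sections weight $\epsilon/\nu$, each base point $b$ weight $\epsilon\ell(b)$, and each marking weight $1$. Then $C_K$ is Hassett stable.

Let $\CC$ be a model dominated by $\widetilde\CC$. Leaving the markings aside, the total weight at $p\in\CC_0$ is $\epsilon w(p)$. The only exceptions are smooth unmarked points with $w(p)=0$ that lie on a single section of weight $\epsilon/\nu\le1$. The total weight on a component of $\CC_0$ is $\epsilon$ times the mass lying over it. By Lemma \ref{models} and \eqref{eq:deg}, $f_K$ has an $\epsilon$-stable extension to $\CC$ if and only if $\CC$ is Hassett stable.

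This proves that limits exist. It also proves that they are unique, because $\widetilde\CC$ can be chosen to dominate two given models.
\end{proof}

\section{Obstruction theory}\label{sec:obs}

\subsection{Perfectness}
Let $\mathcal F$ be the universal sheaf on $S\times\FX$, and put $\BT=R\CH om_{p_\FX}(\mathcal F,\mathcal F)_0[1]$. This complex is perfect of amplitude $[-1,1]$. It is the restriction to $\FX$ of the tangent complex of a derived enhancement, obtained from the derived stack of sheaves by means of the derived determinant map \cite{STV}.

Consider a family of nodal curves over an algebraic stack $\FB$. Let $Q$ be an open Deligne--Mumford substack of the stack of quasimaps from its fibres, with universal curve $\pi\colon\CC\to Q$ and universal map $f$. The derived mapping stack \cite[Theorem 5.1.1]{HLP} gives an obstruction theory
\[
(R\pi_*f^*\BT)^\vee\to\mathbb L_{Q/\FB},
\]
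compatible with base change in $\FB$. If $F$ is the universal sheaf on $S\times\CC$, base change identifies $R\pi_*f^*\BT$ with $R\CH om_{S\times\CC/Q}(F,F)_0[1]$.

\begin{prop}\label{perfect}
If $\BT|_M$ is a vector bundle in degree $0$, then $R\pi_*f^*\BT$ is perfect of amplitude $[0,1]$.
\end{prop}

\begin{proof}
It suffices to consider one quasimap $f\colon C\to\FX$. The sheaves $\CH^{\pm1}(f^*\BT)$ are supported at the base points. Locally $\CH^{-1}(f^*\BT)$ is a subsheaf of a vector bundle, so it vanishes. Hence $f^*\BT$ has hypercohomology only in degrees $0$ and $1$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\subsection{Virtual classes}
Under the hypothesis of Proposition \ref{perfect}, $M$ is smooth and $\BT|_M=T_M$. If $\FB$ has pure dimension, we obtain a class $[Q]^\vir$ \cite{BF,Man}. We use the following standard properties.
\begin{enumerate}
\item[(V1)] If $\FB'\subset\FB$ is a Cartier divisor, the Gysin pullback of $[Q]^\vir$ is $[Q\times_\FB\FB']^\vir$ \cite[Theorem 4.3]{Man}.
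\item[(V2)] If $\FB'\to\FB$ is finite and birational, then $[Q\times_\FB\FB']^\vir$ pushes forward to $[Q]^\vir$. This is Costello's formula \cite[Theorem 1.1]{HW}.
\item[(V3)] Virtual classes are multiplicative in products. Suppose that the curves over a smooth $\FB$ are obtained by gluing $k$ pairs of markings of disconnected curves. Then $[Q]^\vir$ is the Gysin pullback, along the diagonal of $M^k$, of the virtual class of quasimaps from the disconnected curves. This follows from the normalisation sequence and \cite[Proposition 7.5]{BF}, as for stable maps \cite{Beh}, because nodes map to $M$.
\item[(V4)] For a $\BC^*$-action, $[Q]^\vir$ is the pushforward of $[Q^{\BC^*}]^\vir/e_{\BC^*}(N^\vir)$, once $z$ is inverted \cite{GP}. No global embedding or resolution is required \cite[Theorem D]{AKLPR}.
\end{enumerate}

\section{Hilbert schemes}\label{sec:hilb}

This section is needed only for the perverse versions of the theorems.

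\subsection{The perverse heart}
Let $\mathrm{ch}(\bv)=(1,0,-n)$ and $M=S^{[n]}$. A complex on $S$ is \emph{perverse} if $\CH^0$ has no zero-dimensional subsheaves, $\CH^1$ is zero-dimensional, and the other cohomology sheaves vanish. By Auslander--Buchsbaum, this means that it has Tor-amplitude $[-1,1]$, $\CH^{-1}=0$ and zero-dimensional $\CH^1$.

Let $\FX^\sharp$ be the stack of families of perverse complexes of class $\bv$ with trivialised determinant. This is the rigidification of Section \ref{sec:rig} for $\bu=[\CO_{\mathrm{pt}}]$. It is algebraic and locally of finite type, with affine diagonal \cite{Lie,Stacks}. Perverse complexes form the heart of a t-structure, so $\BT$ again has amplitude $[-1,1]$, by Serre duality.

Beyond these facts, the other sections use only Proposition \ref{positive} and Lemma \ref{hartogs}. We now prove both for $\FX^\sharp$.

\begin{lemma}\label{pairs}
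Let $U$ be regular and integral, and let $F$ be the family given by a map $U\to\FX^\sharp$ which sends the generic point to $M$. Then $I=\CH^0(F)$ is an ideal sheaf, and $J=\CH^1(F)$ is supported in codimension at least three. Moreover, $F$ is canonically a complex $[\CO\to G]$, where $G$ is zero or Cohen--Macaulay of codimension two.
\end{lemma}

\begin{proof}
Locally, $F$ is a complex of vector bundles in degrees $-1,0,1$. Hence $\CH^{-1}(F)$ is torsion free and generically zero, so it vanishes. The support of $J$ is finite over a proper closed subset of $U$, so it has codimension at least three.

Away from $\Supp J$, the complex $F$ is a $U$-flat sheaf with torsion-free generic fibre, so it is torsion free. At $y\in\Supp J$ the local ring has depth at least three, whence $H^0_y(I)=H^0_y(F)=0$. Thus $I$ is torsion free, and $I\subset I^{\vee\vee}=\det F=\CO$.

As $\Ext^i(J,\CO)=0$ for $i\le2$, this inclusion extends uniquely to a map $F\to\CO$. Its cone $G$ is an extension of $J$ by $\CO/I$. It has projective dimension at most two and is supported in codimension at least two, which gives the last claim.
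\end{proof}

\subsection{Positivity, boundedness and Hartogs' property}

\begin{proof}[Proof of Proposition \ref{positive} for $\FX^\sharp$]
Apply Lemma \ref{pairs} over the smooth locus of $C$. The sheaf $I$ is flat over $C$ and defines a quasimap to $\FX$ with the same $f_\reg$, and $J$ has finite length. We have $[F]=[I]-[J]$, $\delta_1(\CO_{\mathrm{pt}})=0$ and $\delta(\CO_{\mathrm{pt}})=-1$. So $F$ and $I$ have the same $\CL_1$-degrees, and
\[
\ell_F(p)=\ell_I(p)+(\text{length of $J$ over }p).
\]
This gives (i) and (ii). In (iii), the sheaves $I$ form a bounded family, and $J$ has length at most $d$. Since $F$ is determined by $I$, $J$ and a class in $\Ext^2(J,I)$, the complexes $F$ form a bounded family too.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hartogs} for $\FX^\sharp$]
Put $X=S\times U$ and $Z=S\times p$, and let $j\colon X\setminus Z\to X$ be the inclusion. By Lemma \ref{pairs}, the given family is a pair $[\CO\to G]$ on $X\setminus Z$. The closure of $\Supp J$ has dimension at most one, so it meets $Z$ in a finite set $\Sigma$.

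Let $\CO_Y$ be the image of $\CO_X\to j_*G$. It agrees with $G$ outside $Z\cup\Supp J$, so the two glue to a sheaf on $X\setminus\Sigma$, pure of codimension two. This sheaf fails to be Cohen--Macaulay at only finitely many closed points of $Z$, which we add to $\Sigma$. Its direct image $\bar G$ on $X$ is its $S_2$-hull. Thus $\bar G$ is coherent and Cohen--Macaulay of codimension two, with no associated point in $Z$.

The complex $\bar F=[\CO\to\bar G]$ has Tor-amplitude $[-1,1]$. The sheaf $\CH^1(\bar F_p)$ is supported on $\Sigma$. The sheaf $\CH^{-1}(\bar F_p)=\Tor_2^{\CO_U}(\bar G,k(p))$ is a subsheaf of $\bar G$ supported on $Z$, so it vanishes. Hence $\bar F$ is an extension.

By Lemma \ref{pairs}, any extension is a pair $[\CO\to G']$ with $G'$ Cohen--Macaulay. Perversity at $p$ says that $G'$ has no associated point in $Z$, and that the support of the cokernel meets $Z$ in a finite set. So the image of $\CO$ in $G'$ is $\CO_Y$, and the two pairs agree outside a finite subset of $Z$. Since $G'$ and $\bar G$ have depth two there, the pairs agree everywhere.
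\end{proof}

\begin{rmk}
We do not need it, but families of perverse quasimaps over any base $B$ are families of stable pairs in the sense of \cite{PT}. For one curve this is Lemma \ref{pairs}. In general, let $Y\subset S\times\CC$ be the locus where $F$ is not a line bundle. On a fibre, $\CH^0_Y(F_b^\vee)=0$, and $\CH^1_Y(F_b^\vee)$ is the kernel of the injective map
\[
\mathcal Ext^2(G_b,\CO)\hookrightarrow\mathcal Ext^2(\CO/I_b,\CO)\hookrightarrow\CH^2_Y(\CO).
\]
This depth condition can be tested on a Koszul complex, so it passes from the fibres to the total space. Hence the isomorphism $F\cong\det F=\CO$ outside $Y$ extends uniquely to a map $F\to\CO$. The fibres of its cone are the sheaves $G_b$, so the cone is a $B$-flat sheaf. Conversely, consider a stable pair which is the ideal of a $C$-flat subscheme near the nodes and markings. It has Tor-amplitude $[-1,1]$, and $\Tor_2^{\CO_C}(G,k(p))=0$ at smooth points $p$, so its fibres are perverse.
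\end{rmk}

\section{Wall-crossing}

Fix $g,N,\beta,e$ as in Theorem \ref{B}, and put $d=\deg\beta$. Note that $\epsilon_-$-stability is the same as $1/e$-stability. It allows lengths at most $e$, while $\epsilon_+$-stability allows lengths less than $e$.

\subsection{Scaled curves}
A \emph{weighted curve} is a marked nodal curve with a non-negative integer, called the degree, on each component. Weighted curves form a stack which is \'etale over the stack of marked nodal curves \cite{Cos}. Let $\FM=\FM_{g,N,d}$ be the open substack where the total degree is $d$ and $\deg\omega_{\log}+\epsilon_+\deg$ is positive on each component. It is smooth and of finite type.

An \emph{$e$-tail} is a smooth rational component of degree $e$ with one node and no markings. Since $2g-2+N+d/e>0$, distinct $e$-tails are disjoint. For the same reason, a weighted curve lies in $\FM$ if and only if
\begin{equation}\label{eq:pos}
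\deg\omega_{\log}+\tfrac1e\deg>0\quad\text{on every component other than the $e$-tails.}
\end{equation}

In $\FM$, a limit of $e$-tails is an $e$-tail. Indeed, it is an unmarked tree of degree $e$ attached at one node. Each leaf has degree at least $e$, so the tree is a chain with all its degree on the leaf. A further component would violate \eqref{eq:pos}.

Let $C\in\FM$ have $e$-tails $T_1,\dots,T_k$. On a smooth chart $U$ around $C$, their nodes are smoothed by functions $q_1,\dots,q_k$ which are part of a coordinate system. After shrinking $U$, the $e$-tails of the curves over $U$ are exactly the deformations of the $T_i$ over the divisors $\{q_i=0\}$. Put
\[
\FW_U=\Spec\,\CO_U[t,u_1,\dots,u_k]/(q_1u_1-t,\dots,q_ku_k-t).
\]
This scheme is smooth over the $k$-fold fibre product of the flat map $(q,u)\mapsto qu$, so it is flat over the $t$-line. Consequently the $q_i$ are non-zero-divisors, and the ring above is the subring
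\[
\CO_U[t,t/q_1,\dots,t/q_k]\subset\CO_U[t,1/(q_1\cdots q_k)].
\]
This subring depends only on the unordered set of non-empty divisors $\{q_i=0\}$. Hence the $\FW_U$ glue to a stack $\FW$, which is affine over $\FM\times\BA^1$, flat over $\BA^1$ and of pure dimension. We call its points \emph{scaled curves}.

The fibre $\FW_1$ is the open substack of $\FM$ of curves without $e$-tails. The fibre $\FW_0$ is reduced. In the chart it is the union of the $2^k$ smooth branches
\begin{equation}\label{eq:branches}
\{q_i=0\text{ for }i\in I,\quad u_j=0\text{ for }j\notin I\},\qquad I\subset\{1,\dots,k\}.
\end{equation}
Along $\{q_i=0\}$, the element $u_i\,dq_i$ of the conormal line does not depend on the choice of $q_i$. This line is the tensor product of the two cotangent lines at the node.

Accordingly, let $\FV_k$ be the smooth stack of the following data: a curve $C'\in\FM_{g,N+k,d-ke}$, and for $1\le i\le k$ a smooth pointed rational curve $(T_i,\infty)$ with a vector
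\[
u_i\in T^*_\infty T_i\otimes T^*_{p_{N+i}}C'.
\]
Attach $T_i$ at the marking $p_{N+i}$ as an $e$-tail, and put $u=0$ on the $e$-tails of $C'$. This defines a map
\begin{equation}\label{eq:norm}
\coprod_{k\ge0}[\FV_k/S_k]\longrightarrow\FW_0 .
\end{equation}
Over a chart, its source is the disjoint union of the branches \eqref{eq:branches}. So it is finite and birational.

\subsection{The degeneration}
Let $p$ be a smooth point of a scaled curve. The \emph{scale} at $p$ is $u_i$ if $p$ lies on the $e$-tail $T_i$, and $t$ if $p$ lies on no $e$-tail. Only its vanishing will matter.

\begin{defn}
Let $W$ be the stack of scaled curves together with a quasimap of class $\beta$, such that
\begin{enumerate}
\item[(i)] the degree of each component is its degree under the quasimap;
\item[(ii)] $\ell(p)\le e$ for all $p$, with strict inequality if the scale at $p$ is zero.
\end{enumerate}
\end{defn}

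The fibre of $W$ over $1\in\BA^1$ is $W_1=Q^{\epsilon_-}_{g,N}(M,\beta)$. Put $Z_k=W\times_\FW\FV_k$. A point of $Z_k$ is an $\epsilon_+$-stable quasimap on $C'$, together with triples $(T_i,f_i,u_i)$ of degree $e$ which agree with it at the nodes. Each triple is \emph{stable}, in the sense that either $u_i\ne0$ or $f_i$ has no point of length $e$.

\begin{prop}\label{Wproper}
The stack $W$ is Deligne--Mumford and proper over $\BA^1$.
\end{prop}

\begin{proof}
In the smooth locus of the universal curve over $\FW$, the scale vanishes on a closed set. Indeed, near a point of $T_i$ this set is $\{u_i=0\}$, because $t=q_iu_i$. Near any other point it is $\{t=0\}$. By Corollary \ref{usc}, $W$ is therefore open in the mapping stack over $\FW$. It is of finite type by Proposition \ref{positive}(iii).

By Theorem \ref{proper}, infinitely many automorphisms could only come from a tail with $u_i\ne0$. The automorphisms of $(T_i,\infty,u_i)$ are the translations. A quasimap invariant under a non-trivial translation has no base points and is constant, so it cannot have degree $e$. Thus $W$ is Deligne--Mumford.

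\emph{Discs.} We use the standard description of rational components by discs \cite{BL}. Let $x$ be the coordinate on $\p^1_K\setminus\infty$, or a local coordinate at a smooth point $p$ of the special fibre of a model. In the second case, the points specialising to $p$ form the open disc $|x|<1$. The components of models of $(\p^1_K,\infty)$, or the components lying over $p$, correspond to closed discs
\[
\Delta'=\{|x-x_0|\le|q|\},\qquad q\in K^*,
\]
which in the second case lie in that open disc. The component $T$ of $\Delta'$ has coordinate $x'=(x-x_0)/q$. Consider the model in which $T$ is the only such component. In the second case this is the blow-up of the ideal $(x-x_0,q)$, and its node $\infty\in T$ has smoothing parameter $q$. In this model, a disc strictly inside $\Delta'$ is sent to the point of $T\setminus\infty$ given by its residue class. A disc not contained in $\Delta'$ is sent to $\infty$.

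Regard base points over $K$ as discs of radius zero. The positive masses are then carried by finitely many discs. Suppose that they add up to $e$, and let $\Delta$ be the smallest closed disc containing them, of radius $\rho\ge0$. Lemma \ref{models} gives the following.
\begin{itemize}
\item The quasimap extends over $T$, with no base point at $\infty$, if and only if $\Delta\subset\Delta'$.
\item In that case $T$ has degree $e$, and it has a point of length $e$ if and only if $\Delta\ne\Delta'$.
\end{itemize}
Suppose also that the scale on $T$ is $\tau/q$, for a given $\tau\in K$. It must lie in $R$, and it must be a unit if $\Delta\neq\Delta'$. These requirements hold if and only if
\begin{equation}\label{eq:max}
\Delta\subset\Delta'\quad\text{and}\quad|q|=\max(\rho,|\tau|).
\end{equation}
If the maximum is positive, there is exactly one such disc $\Delta'$.

Now take a $K$-point of $W$ with $t\in R$. We show that it extends uniquely.

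\emph{Case $t\ne0$.} The quasimap is $\epsilon_-$-stable. Let $\CC^-$ be its $\epsilon_-$-stable model. Given an extension in $W$, contract the $e$-tails of its special fibre. By Lemma \ref{models}, they become points of length $e$. The left side of \eqref{eq:pos} does not change on the remaining components. So the contracted model is $\epsilon_-$-stable, and it equals $\CC^-$. Every extension is thus obtained by inserting $e$-tails at points of length $e$ of $\CC^-_0$.

If $t$ is a unit, the equation $qu=t$ forbids $e$-tails, and $\CC^-$ is the unique extension. If $|t|<1$, condition (ii) requires an $e$-tail at every point of length $e$. Its scale is $t/q$. At each such point, \eqref{eq:max} with $\tau=t$ has exactly one solution, and $0<|q|<1$. The resulting curve satisfies \eqref{eq:pos}, so it is the unique extension.

\emph{Case $t=0$.} Write the curve as $C'_K\cup T_1\cup\dots\cup T_k$, where the $T_i$ are all its $e$-tails. An extension is glued from extensions of these pieces. A new $e$-tail in the limit of $C'_K$ has $q\ne0$ and $qu=0$ in $R$, so $u=0$. Hence the condition on this piece is exactly $\epsilon_+$-stability, and Theorem \ref{proper} gives a unique limit $\CC'$.

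Trivialise the cotangent line of $\CC'$ at $p_{N+i}$, and write $u_i=\tau\,d(1/x)$ for a coordinate $x$ on $T_i\setminus\infty$. The limit of $T_i$ must be irreducible, so it is given by a disc $\Delta'$. In the coordinate $x'$ we have $u_i=(\tau/q)\,d(1/x')$. Stability over $K$ says that $\tau\ne0$ or $\rho>0$. So \eqref{eq:max} again has exactly one solution.
\end{proof}

\subsection{One tail and the $I$-function}
Let $\gamma$ be a class of degree $e$, and let $\Lambda$ be a one-dimensional vector space. Let $A_\gamma$ be the stack of stable triples $(T,f,u)$, where $f$ has class $\gamma$ and $u\in T_\infty^*T\otimes\Lambda$. For $(g,N,\beta)=(0,2,\gamma)$ we have
\[
Z_1=\overline M_{0,3}(M,0)\times_MA_\gamma=A_\gamma .
\]
As $Z_1$ is finite over $W_0$, the stack $A_\gamma$ is a proper Deligne--Mumford stack. It has a virtual class relative to the smooth stack of data $(T,\infty,u)$. Let $\BC^*$ act on $A_\gamma$ through $\Lambda$, with $c_1(\Lambda)=-z$.

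\begin{prop}\label{tail}
In $H^*(M)[z]$ we have $\ev_*[A_\gamma]^\vir=\mu_\gamma(z)$.
\end{prop}

\begin{proof}
The vector $u$ is an invariant section of the line bundle $T_\infty^*T\otimes\Lambda$. Its zero locus is $Q^{\epsilon_+}_{0,1}(M,\gamma)$, which is fixed. The line bundle has non-zero weight there, so this locus is open and closed in $A_\gamma^{\BC^*}$. It carries its usual virtual class. Its virtual normal bundle is $T^*_\infty T\otimes\Lambda$, with Euler class $\psi_1-z$.

If $u\ne0$, then $(T,\infty,u)$ is isomorphic to $(\p^1,\infty)$ with a fixed vector, uniquely up to translation. So this open substack is $V_\gamma/\mathbb G_a$, and we saw above that translations act freely. Here $u$ identifies $\Lambda$ with $T_\infty\p^1$, which has weight $-z$. Hence the $\BC^*$-action is the one induced from $V_\gamma$.

The map $V_\gamma\to V_\gamma/\mathbb G_a$ is an equivariant affine line bundle with relative tangent weight $z$, and the relative obstruction theory of $V_\gamma$ is pulled back along it. Over the fixed locus it has a unique fixed section. It therefore identifies the two fixed loci and their virtual classes, while the Euler classes of the virtual normal bundles differ by the factor $z$. In particular $V_\gamma^{\BC^*}$ is proper, so $I_\gamma$ is defined. By (V4),
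\begin{equation}\label{eq:loc}
\ev_*[A_\gamma]^\vir=zI_\gamma(z)+\ev_*\frac{[Q^{\epsilon_+}_{0,1}(M,\gamma)]^\vir}{\psi_1-z}.
\end{equation}
The left side is a polynomial in $z$, and the last term contains only negative powers of $z$. The claim follows.
\end{proof}

\begin{rmk}
The negative powers of $z$ in \eqref{eq:loc} give the formula of \cite{Nes} for the exceptional wall in genus zero:
\[
\ev_*\frac{[Q^{\epsilon_+}_{0,1}(M,\gamma)]^\vir}{z(z-\psi_1)}=[I_\gamma(z)]_{z^{\le-2}}.
\]
\end{rmk}

\subsection{The formula}

\begin{proof}[Proof of Theorem \ref{B}]
The stack $W$ has a virtual class relative to $\FW$. The evaluation maps and cotangent lines at the $N$ markings are defined on all of $W$, so $\alpha$ defines a cohomology class on $W$. By Proposition \ref{Wproper} and (V1), its integrals over $[W_1]^\vir$ and $[W_0]^\vir$ agree. Applying (V2) to \eqref{eq:norm}, we get
\begin{equation}\label{eq:sum}
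\langle\alpha\rangle^{\epsilon_-}_{g,\beta}=\int_{[W_0]^\vir}\alpha=\sum_{k\ge0}\frac1{k!}\int_{[Z_k]^\vir}\alpha .
\end{equation}

The stack $Z_k$ is a disjoint union of pieces, indexed by the classes $\beta_0$ on $C'$ and $\beta_i$ on $T_i$. Fix one piece $Z$, and put $Q=Q^{\epsilon_+}_{g,N+k}(M,\beta_0)$. Let $P\to Q$ be the $(\BC^*)^k$-torsor of identifications of the cotangent lines at the last $k$ markings with $\Lambda$. If we drop the condition that the quasimaps agree at the nodes, $Z$ is replaced by
\[
Y=\big(P\times A_{\beta_1}\times\dots\times A_{\beta_k}\big)/(\BC^*)^k .
\]
Its virtual class is induced by the product of the equivariant virtual classes of the factors. On $Y$, the $i$-th copy of $\Lambda$ becomes the cotangent line at $p_{N+i}$. So the $i$-th equivariant parameter becomes $-\psi_{N+i}$. By Proposition \ref{tail}, the pushforward of $[Y]^\vir$ to $Q\times M^k$ is
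\[
\prod_{i=1}^k\mathrm{pr}_i^*\mu_{\beta_i}(-\psi_{N+i})\cap\big([Q]^\vir\times[M^k]\big).
\]
By (V3), $[Z]^\vir$ is the Gysin pullback of $[Y]^\vir$ along the diagonal of $M^k$. Gysin pullback commutes with proper pushforward, so $[Z]^\vir$ pushes forward to
\[
\prod_{i=1}^k\ev_{N+i}^*\mu_{\beta_i}(-\psi_{N+i})\cap[Q]^\vir .
\]
The first $N$ markings lie on $C'$, so $\alpha|_Z$ is pulled back from $Q$. Substituting into \eqref{eq:sum} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $d>0$. Apply Theorem \ref{B} successively for $e=d,d-1,\dots,1$, always with the same $\CL$. Its hypothesis holds for every term that arises, because $2g-2+N\ge0$ and each term has positive degree or an extra marking. We start with $0^+$-stability and end with $\infty$-stability.

A term with $k_e$ new insertions of degree $e$, for each $e$, acquires the coefficient $\prod_e1/k_e!$. Put $k=\sum_ek_e$. There are $k!/\prod_ek_e!$ ways to distribute these degrees among $k$ ordered markings. So the sum equals the one in the statement.
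\end{proof}

\end{document}
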